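\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dHs}{\dot H^1_\sigma}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sca}[1]{\langle#1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}

\title{A short proof of the local Einstein formula\\ for the effective viscosity of suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Niethammer and Schubert: the Stokes flow around $N$ well separated rigid spheres of radius $R$ agrees, up to an error $o(\phi)$, with the flow of a fluid of viscosity $1+\frac52\phi\rho$. Here $\phi=NR^3$ and $\rho$ is the limiting particle density. The error is measured in $L^\infty$ outside small neighbourhoods of the particles, and in $L^p$ on sets of finite measure. We write the flow exactly in terms of a stress carried by the particles. One a priori estimate identifies this stress, and weak convergence of measures then gives the homogenized equation. Neither H\"older continuity of the force nor regularity of $\rho$ is needed. The argument also shows that the original statement needs a correction at the endpoint $p=\frac32$: for nondegenerate data this case holds exactly when $|\log R|=o(\sqrt N)$.
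\end{abstract}

\section{Introduction}

To determine the size of molecules from measurements on sugar solutions, Einstein \cite{Ein06} calculated how much a small volume fraction $\phi$ of rigid spheres thickens a liquid of viscosity $\mu$. His answer, in the corrected form of 1911, is
\begin{equation}
\mu'=\mu\Big(1+\frac52\phi+o(\phi)\Big).
\end{equation}
The calculation concerns the energy dissipated by the flow. Niethammer and Schubert \cite{NS20} proved that the formula also describes the velocity field itself, uniformly outside small neighbourhoods of the particles, with a viscosity that follows the local concentration. Uniform control is what one needs in order to track the motion of the particles.

The aim of this note is to prove their theorem by a much shorter route. The proof occupies Sections \ref{sec:stress} and \ref{sec:hom}. Apart from basic functional analysis it uses only Korn's inequality in a ball, the solvability of the divergence equation in an annulus, and the boundedness of the Riesz transforms. It isolates the contribution of the nearest particle, and this reveals that one borderline case of the original statement, the $L^{3/2}$ estimate for extremely small radii, is false. We give the sharp condition for that case.

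\subsection{Setting of the problem}

The particles are the balls $B_i=B(X_i,R)\subset\R^3$, $i=1,\dots,N$. We put
\[
d=\min_{i\ne j}|X_i-X_j|>2R,\qquad \phi=NR^3,\qquad \Omega=\R^3\setminus\bigcup_{i=1}^N\overline{B_i}.
\]
The dependence of these objects on $N$ is not displayed. The fluid has unit viscosity and is driven by a force density $f$. The particles move rigidly and have no inertia. With $eu=\frac12(\nabla u+\nabla u^T)$, pressure $q$ and fluid stress $\Sigma=2eu-q\Id$, the velocity $u:\R^3\to\R^3$ decays at infinity and solves
\begin{equation}\label{eq:micro}
\begin{aligned}
-\Delta u+\nabla q=f,\quad \Div u&=0 &&\text{in }\Omega,\\
eu&=0 &&\text{in }B_i,\\
\int_{\partial B_i}\Sigma n\,dS=\int_{\partial B_i}(x-X_i)\wedge\Sigma n\,dS&=0, &&i=1,\dots,N.
\end{aligned}
\end{equation}

\subsubsection{Heuristics}

Let $\chi$ be the indicator function of $\bigcup_iB_i$, and let $v$ be the flow that $f$ would produce in the absence of particles. Imagine that the balls are filled with fluid and are kept rigid by an additional stress $\tau$ supported in them. Then, in all of $\R^3$,
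\[
-\Div(2eu+\tau)+\nabla q=(1-\chi)f .
\]
A constant stress $\tau$ in a single ball changes the strain in that ball by $-\tau/5$. To cancel the ambient strain we therefore need $\tau\approx5\,ev(X_i)$ in $B_i$. On large scales $\chi$ looks like $\phi\rho$, where $\rho$ is the rescaled particle density, and to leading order $ev$ is the mean strain $eu$. Hence $2eu+\tau$ averages to $2(1+\frac52\phi\rho)eu$. The proof follows this reasoning step by step.

\section{The main result}

\subsection{Assumptions}

We consider a sequence of configurations with $N\to\infty$ such that, for fixed constants $L$ and $C$,
\begin{align}
&|X_i|+R<L\quad\text{for all }i,\label{a1}\\
&N^{-1/3}\le Cd,\label{a2}\\
&\phi\log N\to0.\label{a3}
\end{align}
Comparing volumes gives $d\le CN^{-1/3}$, and \eqref{a2} gives $R/d\le C\phi^{1/3}$. We may thus suppose throughout that $4R\le d\le1$. On the force we assume that
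\begin{equation}\label{a4}
f\in L^{6/5}(\R^3)\cap L^\infty(\R^3)\ \text{ and $f$ is continuous.}
\end{equation}
Finally, we assume that there is $\rho\in L^\infty(\R^3)$, necessarily nonnegative and supported in $\cB=\overline{B(0,L)}$, with
\begin{equation}\label{a5}
\frac{4\pi}{3N}\sum_{i=1}^Ng(X_i)\to\int_{\R^3}\rho g\qquad\text{for every continuous }g.
\end{equation}

The hypotheses of \cite{NS20} imply these. That paper assumes \eqref{a1}--\eqref{a4}, and in addition that $f$ is H\"older continuous and $\rho\in W^{1,\infty}$. It defines $\rho$ as the weak-$*$ limit of the averages $\rho^N$ of $\frac{4\pi}{3N}\sum_i\delta_{X_i}$ over a grid of cubes whose side tends to zero. This yields \eqref{a5}, because $\int\rho^Ng$ differs from the left side of \eqref{a5} by at most $\frac{4\pi}3$ times the largest oscillation of $g$ on an occupied cube.

For the uniform estimate, choose $\delta=\delta^N>0$ with $N\delta^2\to\infty$ and set
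\[
r=\max(2R,\delta),\qquad \Omega_\delta=\R^3\setminus\bigcup_{i=1}^NB(X_i,r).
\]
If also $\delta/d\to0$, as in \cite{NS20}, the volume removed tends to zero.

\subsection{Statement of main result}

We write $\dHs$ for the divergence-free fields in the closure of $C_c^\infty(\R^3;\R^3)$ under the norm $\norm{\nabla\cdot}_{L^2}$.

\begin{thm}\label{thm:main}
Assume \eqref{a1}--\eqref{a5}. Let $u$ solve \eqref{eq:micro} and let $\bar u\in\dHs$ solve
\begin{equation}\label{eq:eff}
-\Div\big((2+5\phi\rho)e\bar u\big)+\nabla\bar q=(1-\phi\rho)f\qquad\text{in }\R^3.
\end{equation}
Then
\begin{equation}\label{eq:Linf}
\frac1\phi\norm{u-\bar u}_{L^\infty(\Omega_\delta)}\to0.
\end{equation}
Moreover, for every $U\subset\R^3$ of finite measure,
\begin{equation}\label{eq:Lp}
\frac1\phi\norm{u-\bar u}_{L^p(U)}\to0
\end{equation}
for all $p\in[1,\frac32)$, and also for $p=\frac32$ provided that
\begin{equation}\label{eq:logR}
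|\log R|=o(\sqrt N).
\end{equation}
\end{thm}

Condition \eqref{eq:logR} holds, for instance, whenever $R$ is bounded below by a power of $N$. It cannot be weakened.

\begin{prop}\label{prop:sharp}
Assume \eqref{a1}--\eqref{a5}, and let $v\in\dHs$ solve $-\Delta v+\nabla q=f$ in $\R^3$. Suppose that $\rho\,ev$ does not vanish almost everywhere. If \eqref{eq:logR} fails, then \eqref{eq:Lp} fails for $p=\frac32$ and $U=B(0,L+1)$.
\end{prop}

\begin{rem}
The main theorem of \cite{NS20} asserts \eqref{eq:Linf}, and \eqref{eq:Lp} for $p\in[1,\frac32]$ without \eqref{eq:logR}. Here is a counterexample to its endpoint. Take any sequence of configurations admissible there and shrink the radii so that $R\le e^{-N}$. Let $f=-\Delta v$, where $v\in C_c^\infty$ is divergence-free and $ev$ is a nonzero constant on $\cB$. All the hypotheses of \cite{NS20} hold, and Proposition \ref{prop:sharp} applies. The oversight occurs in the $L^p$ bound for the nearest dipole in \cite[Section 5.1]{NS20}, where $\int t^{2-2p}\,dt$ is estimated by a power although it is a logarithm for $p=\frac32$. Every other case of that theorem is contained in Theorem \ref{thm:main}.
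\end{rem}

\subsection{Prior and related results}

For spheres on a lattice, Haines and Mazzucato \cite{HM12} justified Einstein's formula at the level of the dissipation rate. The local result \cite{NS20} is obtained by the method of reflections, in the form developed by H\"ofer \cite{Hof18}, followed by a comparison of sums with integrals on mesoscopic cubes. Hillairet and Wu \cite{HW20} treat general shapes with a modified reflection scheme and give quantitative $L^p$ estimates for $p<\frac32$. H\"ofer \cite{Hof21} proves convergence of the reflections in $\dot W^{1,q}$ and $L^\infty$ without the logarithm in \eqref{a3}. H\"ofer and Schubert \cite{HS21} use this to bring Einstein's correction into the dynamics of sedimentation.

Other approaches do without reflections. G\'erard-Varet \cite{Ger19} gives a short duality proof for the scalar analogue, and G\'erard-Varet and H\"ofer \cite{GH21} extend it to the Stokes problem under mild separation conditions. Duerinckx and Gloria \cite{DG23} expand the effective viscosity of random suspensions to first and higher order. These results concern integral norms or the homogenized coefficient, and do not give \eqref{eq:Linf}. Several of the works above allow far more general configurations than ours or provide rates. We claim no progress in those directions.

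Our ingredients have the following origins. Describing an inclusion by a stress inside it goes back to Eshelby \cite{Esh57} and, for suspensions, to Batchelor \cite{Bat70}. A rigorous extension of the stress into rigid particles appears in \cite{Due22}. Lemma \ref{lem:eshelby} is Eshelby's classical computation for an incompressible medium, and the resulting stress $5\,ev(X_i)$ in $B_i$ is used for approximate solutions in \cite{HW20,GH21}. The extension argument in Lemma \ref{lem:coercive} is standard, see \cite{NS20,GH21}, and the counting in Lemma \ref{lem:sums} is that of Jabin and Otto \cite{JO04}. The small factor $\phi\log N$ in Proposition \ref{prop:stress} is the one that makes the reflections converge in \cite{Hof18,NS20}. The perturbative treatment of \eqref{eq:eff} in Lebesgue spaces is as in \cite{GH21}. What we add is to estimate the exact stress directly, particle by particle, which leaves no approximate solution to be constructed or corrected.

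\section{Strategy of the proof and preliminaries}

\subsection{Strategy of proof}

Section \ref{sec:stress} shows that the stress $\tau$ of the heuristics exists and equals $5\,ev(X_i)+o(1)$ in mean square on each ball, uniformly in $i$. The reason is that the equation for $\tau$ is diagonally dominant: the action of a particle on itself is coercive, while the action of all the others is of order $\phi\log N$.

The flow is then given by an explicit convolution. In Section \ref{sec:hom} we pass to the limit in this convolution by the Arzel\`a--Ascoli theorem, leaving out the particle nearest to the point of observation, and we recognize the limit as the first-order expansion of $\bar u$. Both assertions of the theorem follow from the size of the one term left out.

In comparison with \cite{NS20}, this dispenses with the reflection series and the projections that define it, the maximum modulus theorem, the intermediate approximations, and the estimates on cubes.

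\subsection{Notation}

Positive constants $C,c$ do not depend on $N$, and terms $o(1)$ are uniform in the point $x$ and in the index of the particle. We write $\chi_i$ for the indicator function of $B_i$, and $\chi=\sum_i\chi_i$. For $x\in\R^3$, $i(x)$ is the smallest index of a centre nearest to $x$. We use
\[
[g]_i=\Big(\fint_{B_i}|g|^2\Big)^{1/2},\qquad
\sca{a,b}=\int_{\R^3}\nabla a:\nabla b=2\int_{\R^3}ea:eb\quad(a,b\in\dHs).
\]

Let $\Phi$ be the Oseen tensor, and let $K$ be its derivative acting on symmetric matrices $\epsilon$:
\[
\Phi(z)=\frac1{8\pi}\Big(\frac{\Id}{|z|}+\frac{z\otimes z}{|z|^3}\Big)=\frac1{8\pi}(\Id\Delta-\nabla^2)|z|,\qquad
(K(z)\epsilon)_j=-\sum_{k,l}\partial_l\Phi_{jk}(z)\epsilon_{kl}.
\]
The kernels $\Phi$, $K$, $\nabla K$ are smooth away from $0$ and homogeneous of degrees $-1$, $-2$, $-3$. For a vector field $g\in L^{6/5}$ and a compactly supported symmetric matrix field $\sigma\in L^2$, the fields $\Phi*g$ and $K*\sigma$ are the elements of $\dHs$ that satisfy
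\begin{equation}\label{eq:green}
\sca{\Phi*g,\varphi}=\int g\cdot\varphi,\qquad \sca{K*\sigma,\varphi}=\int\sigma:e\varphi\qquad\text{for all }\varphi\in\dHs.
\end{equation}
We denote the strain generated by $\sigma$ by $S\sigma=e(K*\sigma)$. By \eqref{eq:green}, $S$ is bounded on $L^2$. Since $|z|^{-2}$ is locally in $L^{4/3}$, H\"older's inequality gives, for $g$ and $\sigma$ supported in $\cB$,
\begin{equation}\label{eq:holder}
\norm{\nabla\Phi*g}_{L^\infty}\le C\norm g_{L^4},\qquad \norm{K*\sigma}_{L^\infty}\le C\norm\sigma_{L^4}.
\end{equation}
We put
\[
v=\Phi*f,\qquad \epsilon_i=ev(X_i).
\]
The field $ev$ is bounded and uniformly continuous, because $\nabla\Phi\in L^1+L^2$ and $f\in L^\infty\cap L^2$.

We use three classical results.
\begin{itemize}
\item \emph{Korn's inequality} \cite{KO88}. For $\varphi\in H^1(B(0,1))$ there is a rigid motion $m(x)=V+\omega\wedge x$ with $\norm{\varphi-m}_{H^1(B(0,1))}\le C\norm{e\varphi}_{L^2(B(0,1))}$.
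\item \emph{Bogovskii's theorem} \cite[Theorem III.3.1]{Gal11}. On $A=\{1<|x|<2\}$, every $g\in L^2(A)$ with mean zero is the divergence of some $b\in H^1_0(A)$ with $\norm b_{H^1}\le C\norm g_{L^2}$.
\item \emph{The Riesz transforms are bounded on $L^4(\R^3)$} \cite[Chapters II and III]{Ste70}. So is $S$, whose components are polynomials in the Riesz transforms.
\end{itemize}

The separation of the particles enters through the following count.

\begin{lemma}\label{lem:sums}
Let $x\in\R^3$. Then $|x-y|\ge\frac12|x-X_j|$ for $j\ne i(x)$ and $y\in B_j$, and
\[
\sum_{j\ne i(x)}|x-X_j|^{-5/2}\le CN,\qquad \sum_{j\ne i(x)}|x-X_j|^{-3}\le CN\log N.
\]
\end{lemma}

\begin{proof}
Let $t_1\le\dots\le t_N$ be the distances from $x$ to the centres. For $n\ge2$ we have $t_n\ge d/2\ge2R$, which gives the first claim. It also shows that $B(x,2t_n)$ contains $n$ disjoint balls of radius $d/2$. Hence $t_n\ge\frac14dn^{1/3}\ge c(n/N)^{1/3}$, and we sum over $n$.
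\end{proof}

\subsection{Weak formulation of the problem}

Let $W=\{w\in\dHs:\chi\,ew=0\}$ be the space of fields that are rigid in every particle. As usual (see \cite[Section 3.3]{NS20}), the solution of \eqref{eq:micro} is the field $u\in W$ with
\begin{equation}\label{eq:weak}
\sca{u,\varphi}=\int(1-\chi)f\cdot\varphi\qquad\text{for all }\varphi\in W.
\end{equation}
The solution of \eqref{eq:eff} is the field $\bar u\in\dHs$ with
\begin{equation}\label{eq:weakeff}
\sca{\bar u,\varphi}+\int5\phi\rho\,e\bar u:e\varphi=\int(1-\phi\rho)f\cdot\varphi\qquad\text{for all }\varphi\in\dHs.
\end{equation}
Both exist and are unique by the Lax--Milgram theorem.

\section{The particle stress}\label{sec:stress}

\subsection{The strain generated by a stress}

We look for the stress in the space
\[
Y=Y_1\oplus\dots\oplus Y_N,\qquad Y_i=\{e\varphi:\varphi\in H^1(B_i),\ \Div\varphi=0\},
\]
where the elements of $Y_i$ are extended by zero. By Korn's inequality, $Y$ is closed in $L^2$. It contains $\chi\,ew$ for every $w\in\dHs$, and $Y_i$ contains $\chi_i\epsilon$ for every symmetric trace-free matrix $\epsilon$.

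\begin{lemma}\label{lem:coercive}
For $\sigma\in Y$ we have $\norm\sigma_{L^2}^2\le C\int\sigma:S\sigma$. In particular, $[\sigma]_i\le C[S\sigma]_i$ for $\sigma\in Y_i$.
\end{lemma}

\begin{proof}
We first find $\psi\in\dHs$ with $\chi\,e\psi=\sigma$ and $\norm{\nabla\psi}_{L^2}\le C\norm\sigma_{L^2}$. The balls $B(X_i,2R)$ are disjoint, so it suffices to do this for $\sigma\in Y_i$ with $\psi\in H^1_0(B(X_i,2R))$. By scaling, let $B_i=B(0,1)$. Write $\sigma=e\varphi$ with $\Div\varphi=0$. After subtracting a rigid motion we have $\norm\varphi_{H^1(B_i)}\le C\norm\sigma_{L^2}$. Extend $\varphi$ to $H^1_0(B(0,2))$ with comparable norm. The divergence of the extension is supported in the annulus and has mean zero, so Bogovskii's theorem removes it without changing $\varphi$ in $B_i$. This gives $\psi$.

By \eqref{eq:green},
\[
\norm\sigma_{L^2}^2=\int\sigma:e\psi=\sca{K*\sigma,\psi}\le C\norm{\nabla(K*\sigma)}_{L^2}\norm\sigma_{L^2},
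\qquad \norm{\nabla(K*\sigma)}_{L^2}^2=\int\sigma:S\sigma .
\]
The first claim follows. The second follows from it by the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is the source of Einstein's coefficient.

\begin{lemma}\label{lem:eshelby}
If $\epsilon$ is a symmetric trace-free matrix, then $S(\chi_i\epsilon)=\frac15\epsilon$ in $B_i$.
\end{lemma}

\begin{proof}
Let $X_i=0$ and $h=\frac1{8\pi}|\cdot|*\chi_i$. The function $h$ is radial and $\Delta^2h=-1$ in $B_i$. It is therefore smooth there and of the form $h=a+b|x|^2-\frac1{120}|x|^4$. Thus $\Delta h=6b-\frac16|x|^2$ and $\epsilon:\nabla^2h=-\frac1{15}x\cdot\epsilon x$. By the second expression for $\Phi$, we obtain in $B_i$
\[
K*(\chi_i\epsilon)=-\epsilon\nabla\Delta h+\nabla(\epsilon:\nabla^2h)=\tfrac13\epsilon x-\tfrac2{15}\epsilon x=\tfrac15\epsilon x.\qedhere
\]
\end{proof}

\subsection{Representation of the flow}

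\begin{prop}\label{prop:stress}
There is $\tau\in Y$ such that
\begin{equation}\label{eq:rep}
u=v-\Phi*(\chi f)-K*\tau\qquad\text{and}\qquad \max_i\,[\tau-5\epsilon_i]_i\to0.
\end{equation}
\end{prop}

\begin{proof}
Let $v_N=v-\Phi*(\chi f)$. By Lemma \ref{lem:coercive} and the Lax--Milgram theorem, there is $\tau\in Y$ such that $\chi(S\tau-ev_N)$ is orthogonal to $Y$. This field itself lies in $Y$, so
\begin{equation}\label{eq:tau}
S\tau=ev_N\qquad\text{in every }B_i.
\end{equation}
Hence $v_N-K*\tau\in W$. It satisfies \eqref{eq:weak}, by \eqref{eq:green} and because $\int\tau:e\varphi=0$ for $\varphi\in W$. So it equals $u$.

Put $\tau_j=\chi_j\tau$ and $M=\max_i[\tau-5\epsilon_i]_i$. The number $M$ is finite, and $\norm{\tau_j}_{L^1}\le CR^3(1+M)$. By \eqref{eq:tau} and Lemma \ref{lem:eshelby},
\[
S(\tau_i-5\chi_i\epsilon_i)=(ev-\epsilon_i)-e\big(\Phi*(\chi f)\big)-\sum_{j\ne i}S\tau_j\qquad\text{in }B_i.
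\]
On the right, the first term is $o(1)$ since $ev$ is uniformly continuous. The second is $O(\phi^{1/4})$ by \eqref{eq:holder}. For the third, Lemma \ref{lem:sums} gives, at every $x\in B_i$,
\[
\sum_{j\ne i}|S\tau_j(x)|\le C\sum_{j\ne i}\frac{\norm{\tau_j}_{L^1}}{|x-X_j|^3}\le C(1+M)\,\phi\log N.
\]
We apply Lemma \ref{lem:coercive} to $\tau_i-5\chi_i\epsilon_i\in Y_i$ and take the maximum over $i$. The result is
\[
M\le o(1)+C(1+M)\,\phi\log N,
\]
and \eqref{a3} implies $M\to0$.
\end{proof}

\section{Homogenization}\label{sec:hom}

\subsection{From the particles to the density}

One lemma handles both convolutions in \eqref{eq:rep}.

\begin{lemma}\label{lem:limit}
Let $k$ be $\Phi$ or $K$. Let $g$ be continuous, and let $g_N$ satisfy $\max_j[g_N-g(X_j)]_j\to0$. Then
\[
\sup_{x\in\R^3}\bigg|\frac1\phi\sum_{j\ne i(x)}k*(\chi_jg_N)(x)-k*(\rho g)(x)\bigg|\to0.
\]
\end{lemma}

\begin{proof}
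Fix $\eta\in(0,1)$ and let $k_\eta(z)=\min(1,|z|/\eta)^3\,k(z)$. This kernel is bounded and uniformly continuous, and
\[
|k(z)-k_\eta(z)|\le C\eta^{1/2}|z|^{-5/2}.
\]
We have $\norm{\chi_jg_N}_{L^1}\le C\phi/N$, and $\rho g$ is bounded and supported in $\cB$. By Lemma \ref{lem:sums}, replacing $k$ by $k_\eta$ therefore changes each of the two terms by at most $C\eta^{1/2}$. After this replacement, adding the missing index $j=i(x)$ costs at most $C\norm{k_\eta}_{L^\infty}/N$. We are left with
\begin{equation}\label{eq:left}
\int_{\cB}k_\eta(x-y)\big(\phi^{-1}\chi g_N-\rho g\big)(y)\,dy.
\end{equation}
The functions $\phi^{-1}\chi g_N$ are bounded in $L^1$. For $\zeta\in C(\cB)$, assumption \eqref{a5} gives
\[
\frac1\phi\int\zeta\chi g_N=\frac{4\pi}{3N}\sum_{j=1}^N\zeta(X_j)g(X_j)+o(1)\to\int\zeta\rho g.
\]
By the $L^1$ bound, this convergence is uniform for $\zeta$ in a compact subset of $C(\cB)$. The family $\{k_\eta(x-\cdot):x\in\R^3\}$ is relatively compact in $C(\cB)$ by the Arzel\`a--Ascoli theorem. So \eqref{eq:left} tends to zero uniformly in $x$. It remains to let $\eta\to0$.
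\end{proof}

\subsection{The Stokes equation with variable viscosity}

\begin{lemma}\label{lem:eff}
For large $N$,
\[
\norm{\bar u-v+\phi\,\Phi*(\rho f)+5\phi\,K*(\rho\,ev)}_{L^\infty(\R^3)}\le C\phi^2.
\]
\end{lemma}

\begin{proof}
Let $\bar v=v-\phi\,\Phi*(\rho f)$. By \eqref{eq:holder}, $\norm{e\bar v-ev}_{L^\infty}\le C\phi$. For small $\phi$, the map $\sigma\mapsto5\phi\rho(e\bar v-S\sigma)$ is a contraction on the symmetric matrix fields in $L^4$ supported in $\cB$. Its fixed point $\bar\tau$ satisfies $\norm{\bar\tau}_{L^4}\le C\phi$, and hence
\[
\norm{\bar\tau-5\phi\rho\,ev}_{L^4}\le C\phi^2.
\]
The fixed point equation says that $\bar\tau=5\phi\rho\,e(\bar v-K*\bar\tau)$. By \eqref{eq:green}, the field $\bar v-K*\bar\tau$ thus solves \eqref{eq:weakeff}, and so equals $\bar u$. The claim now follows from \eqref{eq:holder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
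Let $w_i=\Phi*(\chi_if)+K*\tau_i$ be the disturbance due to particle $i$, so that $u=v-\sum_iw_i$ by \eqref{eq:rep}. Apply Lemma \ref{lem:limit} with $(k,g_N,g)=(\Phi,f,f)$ and with $(k,g_N,g)=(K,\tau,5ev)$, and compare with Lemma \ref{lem:eff}. This gives
\begin{equation}\label{eq:key}
u(x)-\bar u(x)=-w_{i(x)}(x)+o(\phi)\qquad\text{uniformly for almost every }x\in\R^3.
\end{equation}
Only a single particle remains to be estimated. Since $[f]_i+[\tau]_i\le C$,
\begin{equation}\label{eq:far}
|w_i(x)|\le CR^3\big(1+|x-X_i|^{-2}\big)=C\phi\Big(\frac1N+\frac1{N|x-X_i|^2}\Big)\qquad\text{if }|x-X_i|\ge2R.
\end{equation}
On $\Omega_\delta$ this is $o(\phi)$, because $N\delta^2\to\infty$. This proves \eqref{eq:Linf}.

For \eqref{eq:Lp} we may assume $1<p\le\frac32$, as $U$ has finite measure. Since $Nd^2\to\infty$, the bound \eqref{eq:far} also shows that $w_{i(x)}(x)=o(\phi)$ outside the disjoint balls $B_i^*=B(X_i,d/2)$. In $B_i^*$ we have $i(x)=i$. Young's inequality, with $\int_{B(0,3R)}(|\Phi|+|K|)\le CR$, gives
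\[
\norm{w_i}_{L^p(B(X_i,2R))}\le CR\big(\norm f_{L^p(B_i)}+\norm\tau_{L^p(B_i)}\big)\le CR^{1+3/p}\le CR^3.
\]
Together with \eqref{eq:far}, this yields
\[
\frac1{\phi^p}\sum_{i=1}^N\int_{B_i^*}|w_i|^p\le CN^{1-p}\Big(1+\int_{2R}^{d/2}t^{2-2p}\,dt\Big).
\]
The right side is at most $CN^{1-p}$ if $p<\frac32$, and at most $CN^{-1/2}(1+|\log R|)$ if $p=\frac32$. In view of \eqref{eq:key}, the proof is complete.
\end{proof}

\subsection{The endpoint exponent}

This subsection is not needed for Theorem \ref{thm:main}. It shows that the logarithm in the last estimate is really present.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Pass to a subsequence along which $|\log R|\ge c\sqrt N$, and consider the disjoint annuli
\[
A_i=\{x:\sqrt R<|x-X_i|<d/2\}\subset U.
\]
By \eqref{a2}, $\Lambda=\log\big(d/(2\sqrt R)\big)\ge\frac13|\log R|$ for large $N$.

Differentiating $\Phi$ shows that $K(z)\epsilon=\frac3{8\pi}|z|^{-5}(z\cdot\epsilon z)z$ for symmetric trace-free $\epsilon$. By \eqref{eq:rep}, $\int\tau_i=\frac{4\pi}3R^3(5\epsilon_i+o(1))$. For $x=X_i+z\in A_i$ and $\omega=z/|z|$, we have $R/|z|\le\sqrt R$ and $|z|\le d$, and therefore
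\[
w_i(x)=K(z)\int\tau_i+O\Big(\frac{R^4}{|z|^3}+\frac{R^3}{|z|}\Big)=\frac{R^3}{|z|^2}\Big(\frac52(\omega\cdot\epsilon_i\omega)\,\omega+o(1)\Big).
\]
All norms on symmetric matrices are equivalent, so $\int_{S^2}|\omega\cdot\epsilon\omega|^{3/2}\,d\omega\ge c|\epsilon|^{3/2}$. Integrating in polar coordinates and using \eqref{a5} with $g=|ev|^{3/2}$, we find
\[
\sum_{i=1}^N\int_{A_i}|w_i|^{3/2}\ge R^{9/2}\Lambda\sum_{i=1}^N\big(c|\epsilon_i|^{3/2}-o(1)\big)
\ge\phi^{3/2}\frac{\Lambda}{\sqrt N}\Big(c\int\rho|ev|^{3/2}-o(1)\Big).
\]
The last integral is positive by hypothesis. With \eqref{eq:key} we conclude that
\[
\frac1\phi\norm{u-\bar u}_{L^{3/2}(U)}\ge c\Big(\frac{|\log R|}{\sqrt N}\Big)^{2/3}-o(1),
\]
and the right side does not tend to zero.
\end{proof}

\end{document}
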